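# Exact soliton numbers for asymmetric pulses in PT-symmetric optical fibers and networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the solitons generated by a real initial pulse in the nonlocal nonlinear Schrödinger equation, without assuming that the pulse is even. Under a balance condition between the two halves of the pulse, all eigenvalues are imaginary and simple, and an exact formula gives their number. For positive pulses, the condition is necessary and sufficient for the formula to hold under all symmetric stretchings of the profile. Displaced Gaussian and sech pulses satisfy it exactly when the origin lies within their width at half maximum. For nonnegative balanced pulses, the sharp area threshold for $n$ eigenvalues is $2n-1$, against $(2n-1)\pi/2$ for even ones. The results carry over to networks obeying the sum rule.

## I. INTRODUCTION

Ever since Hasegawa and Tappert [1] suggested optical solitons for data transmission, a basic question has been how many solitons a given input pulse produces. In an integrable fiber this is the number of eigenvalues of the Zakharov–Shabat problem. For the local nonlinear Schrödinger equation, Burzlaff [2] and Kivshar [3] related it to the pulse area $F$ by

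$$N=\left\langle \tfrac12+F/\pi\right\rangle, \tag{1}$$

where the brackets denote the integer part. Klaus and Shaw [4,5] proved this count for real single-lobe pulses. They showed that the eigenvalues are then imaginary and simple, and that two-lobe pulses can have nonimaginary eigenvalues. Their method was interpreted through the Krein signature in Ref. [6] and extended to nonzero background in Ref. [7].

Much less is known for the PT-symmetric nonlocal nonlinear Schrödinger (NNLS) equation of Ablowitz and Musslimani [8]. Akramov, Sabirov, Karpova, Matrasulov and Usanov [9] obtained Eq. (1) for even pulses from the zero-energy solution and proposed analogues for star and tree graphs (see also Ref. [10]). An even pulse, however, evolves by the local equation, so nonlocality plays no role in that count. For non-even data, Rybalko and Shepelsky studied boxes [11] and shifted steps [12], and eigenvalues have been excluded for small $L^1$ norm [13,14]. We know of no exact count for a general class of non-even decaying pulses.

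Here we obtain such a count and determine the pulse shapes for which it holds. Our starting point is the quadratic identity of Klaus and Shaw, who use one equation of the spectral system on each side of the peak. We use both equations at once, with monotone weights that couple $q(x)$ to $q(-x)$, and prove that the resulting condition cannot be weakened.

Section II treats the unbranched fiber and contains the main results. Section III deals with the star graph, and Section IV with trees and more general graphs. Section V concludes.

## II. SOLITON GENERATION IN AN UNBRANCHED PT-SYMMETRIC FIBER

### A. Spectral problem and rotation angle

The NNLS equation is

$$i q_t=q_{xx}+2q^2(x,t)\,q^*(-x,t). \tag{2}$$

Throughout, the initial pulse $q_0(x)=q(x,0)$ is real and integrable. The associated spectral problem is [8]

$$v_1'=-ikv_1+q_0(x)v_2,\qquad v_2'=ikv_2-q_0(-x)v_1. \tag{3}$$

Let $N_+$ and $N_-$ be the numbers of its eigenvalues in the upper and lower half-planes, counted with multiplicity. They are the numbers of zeros of the two Jost coefficients, which Eq. (2) conserves. As in Ref. [9], these are what we mean by soliton numbers. The one-soliton solution has one eigenvalue in each half-plane.

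The substitution $(v_1,v_2,k)\to(v_2,-v_1,-k)$ shows that $N_-$ for $q_0(x)$ equals $N_+$ for $q_0(-x)$. It therefore suffices to study $N_+$.

Put $k=i\kappa$, and for $x>0$ denote the two halves of the pulse by

$$Q(x)=q_0(x),\qquad P(x)=q_0(-x).$$

Write the Jost solution behaving as $(0,e^{-\kappa x})$ at $+\infty$ in the form $(v_1,v_2)=(-u,v)$. For $x>0$,

$$u'=\kappa u-Qv,\qquad v'=-\kappa v+Pu,\qquad u(x)=\int_x^\infty e^{\kappa(x-s)}Q(s)v(s)\,ds. \tag{4}$$

We use the standard consequences of the Volterra equations. The pair $e^{\kappa x}(u,v)$ is bounded, analytic for $\operatorname{Re}\kappa>0$, and continuous in $\kappa$ and $q_0\in L^1$ for $\operatorname{Re}\kappa\ge0$. It tends to $(0,1)$ uniformly in $x$ as $\kappa\to+\infty$.

The Jost solution at $-\infty$ is $(v(-x),-u(-x))$. The Jost coefficient is the Wronskian of the two solutions:

$$a=v(0)^2-u(0)^2. \tag{5}$$

For real $\kappa\geq0$, set $u=R\sin\theta$ and $v=R\cos\theta$. Then

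$$\theta'=\kappa\sin2\theta-Q\cos^2\theta-P\sin^2\theta,\qquad \theta(+\infty)=0. \tag{6}$$

The function $\Theta(\kappa)=\theta|_{x=0}$ is continuous and tends to zero as $\kappa\to\infty$. Since $a=R(0)^2\cos2\Theta$, the imaginary eigenvalues are the points $\kappa>0$ where $\Theta$ equals one of the levels

$$\ell_n=(2n-1)\pi/4,\qquad n\in\mathbb Z.$$

Differentiating Eq. (4) in $\kappa$ gives $(u_\kappa v-uv_\kappa)'=2uv$. Hence, for $\kappa>0$,

$$\frac{d\Theta}{d\kappa}=-\frac{2}{R(0)^2}\int_0^\infty uv\,dx. \tag{7}$$

For compactly supported pulses this also holds at $\kappa=0$.

The quantity that replaces the area is $\Theta_+=\Theta(0)$. It is found from the single real equation

$$\theta'=-q_0(x)\cos^2\theta-q_0(-x)\sin^2\theta,\qquad \theta(+\infty)=0,\qquad \Theta_+=\theta(0). \tag{8}$$

We define $\Theta_-$ in the same way, with $Q$ and $P$ exchanged.

### B. Number of solitons for balanced pulses

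We call a pulse **right-balanced** if, for some $0<L\le\infty$, we have $Q=0$ for $x>L$ and there are finite functions $f,g$ on $(0,L)$ with

$$fQ+gP=1\ \text{ a.e.},\qquad f\ge g\ge0,\qquad f\text{ nondecreasing},\quad g\text{ nonincreasing}. \tag{9}$$

It is **left-balanced** if $q_0(-x)$ is right-balanced.

For example, if $Q\geq 0$ is nonincreasing, take $f=1/Q$ and $g=0$ on its support. The left half of the pulse is then arbitrary and may change sign. The case $Q\equiv0$ is trivial, with $a\equiv1$ and $\Theta_+=0$, so we exclude it from the derivation.

Assume Eq. (9). Let $\xi=\operatorname{Re}\kappa>0$, $X=\operatorname{Re}(uv^*)$ and $g_0=g(0+)$. Equation (4) gives

$$2QX=2\xi|u|^2-(|u|^2)',\qquad 2PX=2\xi|v|^2+(|v|^2)'.$$

Multiply these by $f$ and $g$, add them, and integrate by parts up to a point $y<L$ where $f$ and $g$ are continuous:

$$\begin{aligned}2\int_0^yX\,dx={}&2\xi\int_0^y\big(f|u|^2+g|v|^2\big)dx+\int_0^y|u|^2df-\int_0^y|v|^2dg\\&+f(0+)|u(0)|^2-g_0|v(0)|^2+g(y)|v(y)|^2-f(y)|u(y)|^2.\end{aligned}$$

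The last term vanishes as $y\to L$. Indeed, for $y<s<L$ we have

$$f(y)|Q(s)|\le f(s)|Q(s)|\le1+g_0|P(s)|.$$

The integral formula in Eq. (4) then shows that $f(y)|u(y)|$ is bounded, while $u(y)\to0$.

The first integral on the right is positive, because $f>0$ and $u\not\equiv0$. The two Stieltjes terms are nonnegative, $f(0+)\ge g_0$, and $X=0$ beyond $L$. Therefore

$$2\int_0^\infty X\,dx>g_0\big(|u(0)|^2-|v(0)|^2\big). \tag{10}$$

*The eigenvalues are imaginary.* At an eigenvalue $u(0)=\pm v(0)$, so $\int X>0$ by Eq. (10). Equation (4) also gives

$$(\operatorname{Im}uv^*)'=2X\operatorname{Im}\kappa .$$

Since $\operatorname{Im}uv^*$ vanishes at $0$ and at $\infty$, we get $\operatorname{Im}\kappa=0$.

*The eigenvalues are simple.* For $\kappa>0$, Eqs. (7) and (10) give

$$d\Theta/d\kappa<g_0\cos2\Theta. \tag{11}$$

At each level the derivative is therefore negative, so the zeros of $a=R(0)^2\cos 2\Theta$ are simple.

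*The count.* By Eq. (11), $D=\Theta-\ell_n$ satisfies $D'<2g_0|D|$. Thus $e^{-2g_0\kappa}D$ decreases wherever $D>0$, and $D'<0$ at any zero with $\kappa>0$. Consequently, if $D\le0$ at some $\kappa_0\ge0$, then $D<0$ for all $\kappa>\kappa_0$.

Since $\Theta(\infty)=0$, no negative level is reached. A positive level is crossed exactly once if it lies below $\Theta_+$, and is not reached at any $\kappa>0$ otherwise. We have proved the following.

**Theorem 1.** *For a right-balanced pulse, all eigenvalues in the upper half-plane are imaginary and simple, and*

$$\boxed{\,N_+=\left\lceil \frac{2\Theta_+}{\pi}-\frac12\right\rceil\,} \tag{12}$$

*For a left-balanced pulse the same holds in the lower half-plane, with $N_-$ and $\Theta_-$.*

For an even pulse $Q\ge 0$, Eq. (8) gives $\Theta_\pm=F/2$. Equation (12) then reduces to Eq. (1), except at the thresholds, where Eq. (1) also counts the zero of $a$ at $k=0$.

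For a pulse balanced on both sides, $|N_+-N_-|\le1$. To see this, let $\tilde\theta$ solve Eq. (8) with $Q$ and $P$ exchanged. Then $\theta$, $\tilde\theta+\pi/2$ and $\theta+\pi$ solve the same differential equation and cannot cross. Hence $|\Theta_+-\Theta_-|<\pi/2$.

### C. Necessity of the balance condition

In this subsection $q_0$ is also positive, bounded, and continuous for $x\ne0$. A **stretching** of $q_0$ is a pulse $Aq_0(h(x))$, where $A>0$ and $h$ is an odd, increasing, piecewise linear bijection of $\mathbb R$ with finitely many pieces. Stretching preserves Eq. (9), with weights $f\circ h/A$ and $g\circ h/A$.

A **chain** consists of points $0<x_1<\dots<x_m$ and real numbers $f_j,g_j$ such that

$$f_jQ(x_j)+g_jP(x_j)=1,\qquad f_1=g_1,$$

and, for each $j<m$, either $f_{j+1}=f_j$ or $g_{j+1}=g_j$. The points and these choices determine all the numbers, so chains give an explicit test on the pulse.

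**Theorem 2.** *The following are equivalent.*

*(a) The pulse is right-balanced.*

*(b) Every chain has $g_m\ge0$.*

*(c) Equation (12) holds for every stretching.*

*(d) For every stretching, all eigenvalues in the upper half-plane are imaginary.*

*Proof.* By Theorem 1, (a) implies (c) and (d).

Assume (b). Let $g(x)\geq0$ be the infimum of $g_m$ over chains ending at $x$. Then $f=(1-gP)/Q$ is the supremum of $f_m$ over the same chains. One-point chains give $f\ge1/(Q+P)\ge g$. Any chain can be extended to any later point with $f_m$ unchanged, or with $g_m$ unchanged. Hence $f$ is nondecreasing and $g$ is nonincreasing, which proves (a).

It remains to show that a chain with $g_m<0$ contradicts both (c) and (d).

*Step 1: a staircase pulse.* Take $0=y_0<y_1<\dots<y_m$. Give the two halves of a new pulse the constant values $Q(x_j),P(x_j)$ on $(y_{j-1},y_j)$, and the value zero beyond $y_m$.

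At $\kappa=0$ we have $(u,v)=(0,1)$ at $y_m$. On each step, $\theta$ increases as $x$ decreases, at a rate bounded below. We can therefore choose the step lengths, starting from the outermost, so that:

- for $1\le j<m$, $v(y_j)=0$ if $f_{j+1}=f_j$, and $u(y_j)=0$ otherwise;
- $\theta(0)=\ell_n$ for some $n\ge1$.

On the $j$th step, $2uv=(g_jv^2-f_ju^2)'$. When we integrate and sum, the terms at $y_1,\dots,y_{m-1}$ cancel by the first choice. The term at $0$ vanishes because $f_1=g_1$ and $u(0)^2=v(0)^2$. Thus

$$2\int_0^\infty uv\,dx=g_m<0.$$

By Eq. (7), $\Theta(\kappa_1)>\ell_n$ for some $\kappa_1>0$.

By comparison in Eq. (8), $\Theta(0)$ increases strictly with the amplitude. Multiplying the staircase by a factor $A_0$ slightly below $1$ therefore gives

$$\ell_{n-1}<\Theta(0)<\ell_n<\Theta(\kappa_1). \tag{13}$$

*Step 2: failure of (c).* Choose $h$ to map all of $(y_{j-1},y_j)$, except end pieces of length $\varepsilon$, into $(x_j,x_j+\varepsilon)$. Give it slope $1/\varepsilon$ beyond $y_m$. As $\varepsilon\to0$, the pulse $q_0\circ h$ tends to the staircase in $L^1$. So Eq. (13) holds for $A_0q_0\circ h$ when $\varepsilon$ is small.

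For this pulse, $\Theta$ crosses $\ell_n$ at least twice and each of $\ell_1,\dots,\ell_{n-1}$ at least once. Thus $N_+\ge n+1$, whereas Eq. (12) gives $n-1$.

*Step 3: failure of (d).* Keep this $h$ and let the amplitude $A$ vary in $(0,A_0]$. The maximum of $\Theta$ over $\kappa\geq0$ is continuous in $A$ and tends to zero with $A$. Let $A_*$ be the smallest amplitude at which it equals $\ell_n$. Since $\Theta(0)<\ell_n$ for $A\le A_0$, this maximum is attained at some $\kappa_*>0$, which is a zero of $a$.

For $A$ slightly below $A_*$, we have $\ell_{n-1}<\Theta<\ell_n$ near $\kappa_*$. So $a$ has no zero with real $\kappa$ there. By Hurwitz's theorem it still has a zero near $\kappa_*$, and this eigenvalue is not imaginary. ∎

### D. Displaced Gaussian and sech pulses

Let $q_0>0$ be continuously differentiable with its peak at $c>0$, so that $q_0'>0$ for $x<c$ and $q_0'\le0$ for $x>c$. This pulse is left-balanced, because $P$ decreases. Its right half is not monotone, so the choice $g=0$ is not available. Define

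$$\rho(x)=q_0'(-x)/q_0'(x),\qquad 0\le x<c.$$

**Theorem 3.** *Suppose that, for some $s\in[0,c)$, $\rho$ is nonincreasing on $[0,s]$ and nondecreasing on $[s,c)$. Then the pulse is right-balanced if and only if*

$$q_0(0)\ge\tfrac12\max q_0. \tag{14}$$

*Proof.* Normalize $q_0(0)=1$. Equation (9) forces $f\ge f(0+)\ge1/2$ and $fQ\le1$. Hence $Q\le2$ is necessary.

Conversely, assume $Q\le2$. On $[0,c)$ put $T=Q+P/\rho$ and $S=P+\rho Q$. Since $P'=-\rho Q'$,

$$dT=P\,d(1/\rho),\qquad dS=Q\,d\rho,\qquad Q/T+P/S=1,\qquad T(0)=2.$$

Thus $T\ge2$ on $[0,s]$. On $[s,c)$, $T$ is nonincreasing and $S$ is nondecreasing. Let $s_1\in[s,c]$ be the supremum of the points where $T\ge2$, and define

$$(f,g)=\begin{cases}\big(\tfrac12,\ (2-Q)/(2P)\big),&0<x<s_1,\\ (1/T,\ 1/S),&s_1\le x<c,\\ (1/Q,\ 0),&x\ge c.\end{cases}$$

On each interval $fQ+gP=1$ and $g\ge0$. On the first,

$$g'=\frac{\rho Q'(2-T)}{2P^2}\le0.$$

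On the other two, $f$ and $g$ have the required monotonicity by construction.

If $s_1<c$, then $T(s_1)=2$, so the first two pieces match. At $c$, the function $g$ can only jump down and $f$ can only jump up. Finally, $f\ge1/2\ge g$. ∎

For the Gaussian $q_0=A\exp[-(x-c)^2/(2\sigma^2)]$,

$$(\ln\rho)'=\frac{2c}{c^2-x^2}-\frac{2c}{\sigma^2},$$

which increases with $x$.

For $q_0=A\operatorname{sech}[(x-c)/\sigma]$, in units where $\sigma=1$, the derivative $(\ln\rho)'$ has the sign of

$$1-2\tanh(c+x)\tanh(c-x)=1-2\,\frac{\cosh2c-\cosh2x}{\cosh2c+\cosh2x},$$

which also increases with $x$.

Theorem 3 therefore applies to both profiles. At every amplitude, all their eigenvalues are imaginary and simple and are counted by Eq. (12), provided that

$$|c|\le\sigma\sqrt{2\ln2}\quad\text{(Gaussian)},\qquad |c|\le\sigma\operatorname{arccosh}2\quad\text{(sech)}.$$

For any larger displacement, Theorem 2 gives a stretching of the pulse with nonimaginary eigenvalues.

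### E. Rectangular and detached pulses

Take a rectangular pulse of height $b>0$ on $[-d,w-d]$, with $0\le d\le w/2$. Both halves are nonincreasing, so Theorem 1 applies. On $(d,w-d)$ we have $P=0$, and on $(0,d)$ we have $P=Q=b$. Integrating Eq. (8) and its counterpart for $\Theta_-$ gives

$$N_+=\left\lceil\frac2\pi\Big(bd+\arctan[b(w-2d)]\Big)-\frac12\right\rceil,\qquad N_-=\left\lceil\frac{2bd}{\pi}-\frac12\right\rceil. \tag{15}$$

The two numbers can differ. For $d=0$ and $bw>1$, they are $1$ and $0$.

A pulse detached from the origin is not balanced, but it can be counted in another way. Let $q_0$ be supported in $[0,2c]$ and symmetric about $c$. Then $P=0$, so $N_-=0$ and

$$a=1-G(\kappa)^2,\qquad G(\kappa)=\int_0^{2c}q_0(x)e^{-2\kappa x}dx.$$

We follow the zeros of $1-\lambda G^2$ as $\lambda$ grows from $0$ to $1$. None comes from infinity, because $G\to0$ in the closed right half-plane.

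By symmetry, $e^{2i\omega c}G(i\omega)$ is real. A zero therefore lies on the axis $\kappa=i\omega$ only when $\omega=\pi m/(2c)$, with $m$ an integer, and $\lambda|G(i\omega)|^2=1$. At such a point $H=(\ln G^2)'$ satisfies

$$\operatorname{Re}H=\frac{d}{d\omega}\arg G(i\omega)^2=-4c.$$

The zero is thus simple, and $d\kappa/d\lambda=-1/(\lambda H)$ has positive real part. Every crossing adds one eigenvalue, which proves the following.

**Theorem 4.** *For a real pulse supported in $[0,2c]$ and symmetric about $c$,*

$$N_+=\#\Big\{m\in\mathbb Z:\ \Big|\int_0^{2c}q_0(x)e^{-i\pi mx/c}dx\Big|>1\Big\},\qquad N_-=0. \tag{16}$$

Equations (15) and (16), with their mirror images, cover the rectangular pulse at every position.

If a fixed nonnegative symmetric pulse of area $F>1$ is moved away from the origin, Eq. (16) shows that $N_+$ grows linearly with $c$. Without the balance condition, the area therefore does not bound the soliton number. A related dependence on the shift was found for step-like data in Ref. [12].

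### F. Smallest area needed for $n$ solitons

Let $q_0\ge0$, and write

$$F_R=\int_0^\infty Q\,dx,\qquad F_L=\int_0^\infty P\,dx,\qquad F=F_R+F_L.$$

The following estimate uses a subdivision argument of the Lyapunov–Krein type [15].

Suppose that $\Theta_+>\ell_n$ with $n\ge1$. At $\kappa=0$ the angle $\theta$ is nondecreasing as $x$ decreases. Cut the half-line at points where $\theta=\pi/2,\dots,(n-1)\pi/2$ and $\theta=\ell_n$. This gives $n$ pieces, numbered from the outside, and a remainder next to the origin. Let $A_j$ and $B_j$ be the integrals of $Q$ and $P$ over the $j$th piece.

On an odd-numbered piece, normalize $(u,v)=(0,1)$ at the outer end. Throughout the piece, Eq. (4) gives

$$0\le v\le1,\qquad 0\le u\le A_j,\qquad v\ge1-A_jB_j.$$

If $j<n$, the piece ends with $v=0$, so $A_jB_j\ge1$. If $j=n$, it ends with $u=v$, so $A_n(1+B_n)\ge1$.

On an even-numbered piece, the substitution $(u,v)\to(-v,u)$ gives the same conclusions with $A_j$ and $B_j$ exchanged.

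The remainder carries positive area, because $\Theta_+>\ell_n$. The Cauchy–Schwarz inequality now yields

$$F_R(1+F_L)>n^2\quad(n\text{ odd}),\qquad F_L(1+F_R)>n^2\quad(n\text{ even}). \tag{17}$$

In both cases $(F+1)^2/4>n^2$, that is, $F>2n-1$.

This threshold is sharp. Given $F>1$, write $F=2n-1+\delta$ with $0<\delta\le2$. Set $m_1=1$ and $m_2=\dots=m_n=2$, and then add $\delta$ to $m_n$. With $\chi$ denoting an indicator function, define

$$Q=\sum_{j\text{ odd}}m_j\varepsilon^{-j}\chi_{(0,\varepsilon^j)},\qquad P=\sum_{j\text{ even}}m_j\varepsilon^{-j}\chi_{(0,\varepsilon^j)}.$$

This is a single-lobe pulse of area $F$ with its peak at the origin.

Consider the interval $(\varepsilon^{j+1},\varepsilon^j)$, or $(0,\varepsilon^n)$ when $j=n$. As $\varepsilon\to0$, the $j$th term has area tending to $m_j$ there, and the other terms have area tending to zero. Passing this interval inward thus acts in the limit as

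$$(u,v)\to(u+m_jv,\,v)\quad(j\text{ odd}),\qquad (u,v)\to(u,\,v-m_ju)\quad(j\text{ even}).$$

For $\delta=0$ these maps send $(0,1)$ through $(1,1),(1,-1),(-1,-1),\dots$, whose angles are $\ell_1,\dots,\ell_n$. For $\delta>0$ the last angle exceeds $\ell_n$. Hence $\Theta_+>\ell_n$ for small $\varepsilon$. Combining this with Theorem 1 gives the following.

**Theorem 5.** *A nonnegative right-balanced pulse with $N_+\ge n\geq1$ satisfies Eq. (17). In particular,*

$$N_+\le\left\lceil\frac{F-1}{2}\right\rceil. \tag{18}$$

*For every $F>0$, equality is attained by a single-lobe pulse with its peak at the origin.*

Asymmetry can therefore lower every threshold of Eq. (1) by a factor arbitrarily close to $\pi/2$. Within this class it can do no more.

## III. SOLITON GENERATION IN A STAR-SHAPED NETWORK

Consider a star graph with bonds $b_{-j}=(-\infty,0]$ and $b_j=[0,\infty)$, $j=1,\dots,M$, and nonlinearity coefficients $\beta_{\pm j}>0$. The model of Refs. [9,10] is

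$$i\partial_tq_{\pm j}=\partial_x^2q_{\pm j}+\sqrt{\beta_j\beta_{-j}}\;q_{\pm j}^2(x,t)\,q_{\mp j}^*(-x,t). \tag{19}$$

At the vertex, all the values $\sqrt{\beta_{\pm j}}\,q_{\pm j}$ coincide, and

$$\sum_j\beta_j^{-1/2}\partial_xq_j=\sum_j\beta_{-j}^{-1/2}\partial_xq_{-j}.$$

We impose the sum rule and take matched initial data:

$$\sum_j\frac1{\beta_j}=\sum_j\frac1{\beta_{-j}},\qquad q_{\pm j}(x,0)=\sqrt{2/\beta_{\pm j}}\;q_0(x), \tag{20}$$

with $q_0\in L^1\cap L^2$.

If $q$ solves Eq. (2), then $q_{\pm j}=\sqrt{2/\beta_{\pm j}}\,q$ solves the network problem [10,16]. Substitution verifies Eq. (19) and the matching of values, and the sum rule gives the condition on derivatives.

This solution is unique among $L^2$ solutions with $\int\|q\|_\infty^2dt<\infty$. Indeed, the vertex conditions define a self-adjoint Laplacian. The cubic term is Lipschitz in $L^2$, with constant bounded by a multiple of the squared supremum norms of the two solutions. Duhamel's formula and Gronwall's inequality then give uniqueness.

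Every pair of bonds thus carries a rescaled copy of the same solution on the line. The network has the soliton numbers of $q_0$, and Theorems 1–5 apply with

$$Q(x)=\sqrt{\beta_j/2}\;q_j(x,0),\qquad P(x)=\sqrt{\beta_{-j}/2}\;q_{-j}(-x,0),$$

for any $j$. In particular, a centered rectangular pulse of width $w$ and height $b$ gives

$$N_\pm=\lceil wb/\pi-1/2\rceil$$

for every $M$.

This corrects the six-bond formula $\langle3+3wb/\pi\rangle$ of Ref. [9], which predicts three solitons at zero input. If the copies on different pairs of bonds are counted separately, the correct total is $MN_\pm$.

## IV. EXTENSION TO TREES AND OTHER GRAPHS

The same argument works on a graph with finitely many bonds $e$, with or without cycles, under three assumptions:

1. Each bond is identified with an interval $I_e\subset\mathbb R$ whose finite endpoints are vertices. Bonds meeting at a vertex assign it the same coordinate.
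2. There is a pairing $e\leftrightarrow\bar e$ with $I_{\bar e}=-I_e$. Equation (19) holds with $(e,\bar e)$ in place of $(j,-j)$.
3. At each vertex, the conditions of Section III hold between the bonds on its left and those on its right, and the sums of $1/\beta_e$ on the two sides are equal.

For data $q_e(x,0)=\sqrt{2/\beta_e}\,q_0(x)$, the solution is $q_e=\sqrt{2/\beta_e}\,q(x,t)$ on $I_e$. The vertex conditions are checked one vertex at a time, and the uniqueness argument is unchanged. The soliton numbers are again those of $q_0$, whatever the topology.

## V. CONCLUSIONS

Equation (12) extends the soliton count of Ref. [9] to non-even pulses and accounts for all eigenvalues in the half-plane concerned. For positive pulses, the balance condition (9) describes exactly the shapes for which the count survives every stretching. For Gaussian and sech pulses it becomes the half-maximum rule (14). We also obtained the count for the rectangular pulse at every position and the sharp area bound (18).

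These results concern the conserved discrete spectrum. They do not assert global regularity, since NNLS solitons can become singular in finite time [8]. Chirped pulses, unmatched data on different branches, and networks violating the sum rule are not covered.
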